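\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbf S}
\newcommand{\bP}{\mathbf P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}
\title[The solution of Stephanov's model]
{The solution of Stephanov's model: eigenvalues for a product of two fully dependent random matrices}
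\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stephanov's model for the QCD Dirac operator with chemical potential $\mu$ is the eigenvalue problem for a product of two matrices that are shifts of a single complex Gaussian matrix. No eigenvalue representation has been available for it. We derive the joint eigenvalue density, for an arbitrary deterministic shift, by isolating the dependence between the factors in the diagonal of a Haar rotated matrix. For Stephanov's model we express each $k$-point correlation function as an integral whose dimension is independent of the matrix size. We then determine the local limit at every point of the support, for every fixed $\mu>0$. At $\mu=1$, where the spectrum splits in two, we find a new family of critical correlation functions on the scale $N^{-1/4}$. At the remaining points the limits are determinantal, with the Ginibre bulk kernel, the error function kernel or a Bessel kernel. Stephanov's replica prediction for the mean density follows.
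\end{abstract}
\maketitle

\section{Introduction}
Both the eigenvalues \cite{AB} and the singular values \cite{AIK} of a product of independent complex Gaussian matrices have explicit joint densities. This solvability survives a certain amount of dependence. Osborn \cite{Osborn} found the eigenvalue correlations of the product of two factors that are linear combinations of two independent Gaussian matrices. Akemann and Strahov \cite{AS} solved the singular value problem for the same product. Much is now known about this two-matrix model, see \cite{Liu,SZ} for its singular values and \cite{ABK,BN} for its eigenvalues.

The two-matrix model was designed as a solvable substitute for an older one. In 1996 Stephanov \cite{Stephanov} modelled the Dirac operator of Quantum Chromodynamics (QCD) at chemical potential $\mu$ by
\begin{equation}\label{Steph}
\begin{pmatrix}0&A+\mu\\-A^*+\mu&0\end{pmatrix},
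\end{equation}
with a single complex Gaussian matrix $A$. He used it to explain the failure of the quenched approximation, and he predicted the limiting eigenvalue density by the replica method. The predicted support is connected for $\mu<1$, and it splits at the origin when $\mu=1$. The model has since become a standard test case for QCD at finite density, see the review \cite{AkemannReview}.

Its eigenvalues, however, have resisted an exact treatment. Osborn \cite{Osborn} points out the absence of exact results for their correlations. According to \cite{AkemannSolution} and \cite[Section 2.1]{AkemannReview}, the model cannot be reduced to an eigenvalue integral. The available results are of two kinds. Averages of products of characteristic polynomials were computed in \cite{HJV,AFV}. In the regime where $N\mu^2$ stays fixed, Splittorff and Verbaarschot \cite{SV} obtained the microscopic density by a replica limit, and Basile and Akemann \cite{BA} stated, without details for \eqref{Steph}, that all microscopic correlations agree with those of Osborn. To our knowledge the literature contains neither a joint eigenvalue density for \eqref{Steph} nor any local limit theorem at fixed $\mu$. In particular the statistics at the splitting point have not been determined.

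In this paper we solve these problems. Our starting point is the mechanism behind \cite{AS}. There the coupling of the factors is a multiple of $\Tr(Y+Y^*)$, where $Y$ is their product. In coordinates adapted to $Y$ the coupling involves a single unitary matrix, which is averaged separately by the Leutwyler-Smilga integral \cite{LS}. For \eqref{Steph} each factor determines the other, and the \emph{whole} Gaussian weight is such a coupling term. We show that the dependence can again be isolated in a unitary matrix. In Osborn's triangular coordinates the constraint between the factors fixes all off-diagonal entries, and the eigenvalue weight involves only the diagonal of a Haar unitary matrix. The Leutwyler-Smilga integral is the Laplace transform of this diagonal.

Several other ideas used below have precedents. Fyodorov and Khoruzhenko \cite{FK} expressed the eigenvalue density of the GUE with a fixed anti-Hermitian part through a unitary average. Rank one perturbations of chiral ensembles were solved by Alpan and Kozhan \cite{AK}. Splitting off a few eigenvalues goes back to Edelman, Kostlan and Shub \cite{EKS}. This device was combined with duality formulae and Laplace's method by Liu and Zhang \cite{LZ1,LZ2} and by Maltsev and Osman \cite{MO} to treat deformed Ginibre matrices. For those matrices a critical limit on the scale $N^{-1/4}$ was found in \cite{LZ1}, and its universality was proved in \cite{CEJ}. These works rely on a full Ginibre component, which \eqref{Steph} lacks, since its Hermitian part is deterministic.

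Section \ref{SecModel} introduces the model and the functions that describe its spectrum. The results are collected in Section \ref{SecResults}. The exact formulae are proved in Sections \ref{SecJPDF} and \ref{SecExact}, and the limit theorems in Sections \ref{SecBounds}-\ref{SecOrigin} and Appendix \ref{AppMass}. We treat complex Gaussian entries without fermion determinants in the weight, and we do not consider the regime $\mu\to0$.

\section{Products of two fully dependent Gaussian matrices}\label{SecModel}
Throughout, $\nu\geq0$ is a fixed integer and $M=N+\nu$.
\begin{defn}\label{DefModel}
Let $A$ be a complex $M\times N$ matrix with density $\pi^{-MN}e^{-\Tr A^*A}$, and let $B$ be a fixed $M\times N$ matrix. The \textit{fully dependent product with shift $B$} is
$$
Y=X_1X_2,\qquad X_1=(A-B)^*,\quad X_2=A+B .
$$
Its eigenvalues are denoted by $y_1,\ldots,y_N$.
\end{defn}
The weight of $A$ is a function of the product, because
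$$
\Tr A^*A=\tfrac12\Tr(Y+Y^*)+\Tr B^*B .
$$
\begin{defn}
\textit{Stephanov's model} with chemical potential $\mu>0$ is
$$
\mathcal D=\frac1{\sqrt N}\begin{pmatrix}0&X_2\\-X_1&0\end{pmatrix},\qquad
B=\mu\sqrt N\begin{pmatrix}I_N\\0\end{pmatrix}.
$$
The spectrum of $\mathcal D$ consists of $\nu$ zeros and the $N$ pairs $\pm i\sqrt{y_j/N}$. The \textit{correlation function} $\rho_{N,k}$ is the intensity of ordered $k$-tuples of eigenvalues taken from $k$ different pairs. In particular $\int\rho_{N,1}=2N$.
\end{defn}
For $\zeta=x+ip$ with $|x|<\mu$ we set
\begin{equation}\label{functions}
\begin{gathered}
w=\frac{\mu^2}{\mu^2-x^2},\qquad a=\frac{x}{2(\mu^2-x^2)},\qquad b=\frac p2,\qquad \lambda=w-\mu^2,\\
\varrho=\lambda-a^2-b^2,\qquad \gamma=\frac{\mu^2+x^2}{(\mu^2-x^2)^2}-1 .
\end{gathered}
\end{equation}
Stephanov's prediction is the density $\gamma/(4\pi)$ on the domain $\Omega=\{\varrho>0\}$. Note that $\varrho(0)=1-\mu^2$. The following identities are immediate from \eqref{functions}; a prime denotes $d/dx$:
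\begin{equation}\label{ids}
\begin{gathered}
w_\pm:=(a\pm\mu)^2+b^2+\varrho=w\pm2a\mu=(1\mp x/\mu)^{-1},\qquad w_+w_-=w,\\
2ax=w-1,\qquad w'=4aw,\qquad 2a'=\gamma+1,\\
\mu^2\gamma=w(2w-1)-\mu^2=\lambda+8a^2\mu^2=\lambda+2w^2x^2/\mu^2 .
\end{gathered}
\end{equation}
Hence $\lambda$ and $\gamma$ are positive wherever $\varrho\geq0$, except at $\zeta=0$ when $\mu=1$.

We write $|X|^2=\Tr XX^*$. Spaces of complex or Hermitian matrices carry the Euclidean measure of this norm, and unitary groups carry the Haar probability measure. Finally, $\Delta(y)=\prod_{i<j}(y_j-y_i)$ and $g_k=\prod_{j=1}^{k-1}j!$.

\section{Statement of results}\label{SecResults}
\subsection{The joint probability density function}
For $y\neq0$ and $r>0$ put $h=\re y+2r^2$, and define
\begin{equation}\label{kappa}
\kappa_\nu(y,r)=\frac{|y|^\nu\cosh\big(\nu\arcosh(h/|y|)\big)}{\sqrt{h^2-|y|^2}}\quad\text{if }h>|y|,
\end{equation}
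and $\kappa_\nu(y,r)=0$ otherwise.
\begin{thm}\label{ThmJPDF}
For every $B\neq0$ the eigenvalues of $Y$ have the joint density
\begin{equation}\label{JPDF}
P(y_1,\ldots,y_N)=\frac{e^{-\Tr B^*B}}{Z_N}\,|\Delta(y)|^2\prod_{j=1}^Ne^{-\re y_j}
\int\!\!\int\prod_{j=1}^N\kappa_\nu\big(y_j,|(V^*BU)_{jj}|\big)\,dU\,dV,
\end{equation}
where $U\in U(N)$, $V\in U(M)$ and $Z_N=\pi^N\prod_{j=1}^Nj!\,(j+\nu-1)!$.
\end{thm}
For $\nu=0$ and $B=\beta I_N$ the law of $d_j=(V^*BU)_{jj}$ is determined by the Leutwyler-Smilga formula \cite{LS},
$$
\E\exp\Big[2\re\sum_jt_jd_j\Big]=g_N\,\beta^{-N(N-1)/2}\,\frac{\det\big[t_j^{i-1}I_{i-1}(2\beta t_j)\big]_{i,j=1}^N}{\Delta(t^2)},\qquad t_j>0 .
$$
This is one of the two determinants in the singular value density of \cite{AS}. If instead $B$ is averaged over a Gaussian law, the $d_j$ become independent. The substitution $h=|y|\cosh\theta$ gives
\begin{equation}\label{Kint}
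\int_0^\infty\kappa_\nu(y,r)e^{-cr^2}\,2r\,dr=\tfrac12\,e^{c\re y/2}\,|y|^\nu K_\nu(c|y|/2),\qquad c>0,
\end{equation}
and \eqref{JPDF} reduces to Osborn's density. Here $I_\nu$ and $K_\nu$ are the modified Bessel functions.

\subsection{Exact formulae for the correlation functions}
From now on we consider Stephanov's model. Define
$$
\omega_\nu(\zeta,r)=2|\zeta|^{2-2\nu}\kappa_\nu(-\zeta^2,r)
=\frac{|\zeta|^2\cosh\big(\nu\arcosh\frac{2r^2-\re\zeta^2}{|\zeta|^2}\big)}{\sqrt{(r^2-x^2)(r^2+p^2)}}\,\mathbf 1_{r>|x|}.
$$
This function is unchanged when $\zeta$ and $r$ are multiplied by the same positive number. For a complex $2k\times2k$ matrix $q$ set
$$
\Pi(q;t)=\det(q\eps q^*\eps-t),\qquad \eps=\diag(I_k,-I_k).
$$
\begin{thm}\label{ThmExact}
Let $N\geq2k$ and $m=\diag(\zeta_1,\ldots,\zeta_k,\bar\zeta_1,\ldots,\bar\zeta_k)$. Then
\begin{equation}\label{exact}
\rho_{N,k}(\zeta_1,\ldots,\zeta_k)=\frac{c_N}{\pi^{2k}}\Big(\frac N\pi\Big)^{5k^2+k\nu}|\Delta(\zeta^2)|^2
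\int dT\int dq\;\cW(T)\,\cV(q)\prod_{l=1}^k\Pi(q;\mu^2t_l).
\end{equation}
Here $T$ runs over the complex $k\times(k+\nu)$ matrices with $TT^*<1$, the numbers $t_l$ are the eigenvalues of $TT^*$, and
\begin{align*}
\cW(T)&=\det(1-TT^*)^{N-2k}e^{N\mu^2|T|^2}\prod_{j=1}^k\omega_\nu(\zeta_j,\mu|T_{jj}|),\\
\cV(q)&=e^{N\sum_j(2-2\mu^2+\re\zeta_j^2)}\,e^{-N\Tr(q-m)(q^*-m)}(\det q)^\nu\,\Pi(q;\mu^2)^{N-2k}.
\end{align*}
The constant $c_N=(2\pi)^kN^{2kN-2k^2}e^{-2kN}/\prod_{j=1}^{2k}(N-j)!$ tends to $1$ as $N\to\infty$.
\end{thm}

\subsection{The critical scaling limit}
Formula \eqref{exact} gives access to the point where the spectrum splits.
\begin{thm}\label{ThmCritical}
Let $\mu^2=1-s/\sqrt N$ with fixed $s\in\R$. Uniformly on compact subsets of $(\C\setminus\{0\})^k$,
\begin{equation}\label{critical}
\begin{split}
\lim_{N\to\infty}&N^{-k/2}\rho_{N,k}\big(N^{-1/4}z_1,\ldots,N^{-1/4}z_k\big)\\
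&=\frac{|\Delta(z^2)|^2}{2^{2k^2}\pi^{3k^2+k\nu+2k}}\int dT\;e^{-s\Tr TT^*-\frac12\Tr(TT^*)^2}\prod_{j=1}^k\omega_\nu(z_j,|T_{jj}|)\\
&\qquad\times\int d\Phi\;e^{-\frac12\Tr(s+\mathcal P)^2}\det(Z+\Phi)^\nu\prod_{l=1}^k\det(\mathcal P-t_l).
\end{split}
\end{equation}
Now $T$ runs over all complex $k\times(k+\nu)$ matrices, $t_l$ are the eigenvalues of $TT^*$, and $\Phi$ runs over the complex $2k\times2k$ matrices whose two diagonal $k\times k$ blocks vanish. Moreover
$$
Z=\tfrac12\diag(z_1,\ldots,z_k,\bar z_1,\ldots,\bar z_k),\qquad\mathcal P=(Z+\Phi)(Z-\Phi^*).
$$
\end{thm}
\begin{rem}
For $k=1$ and $\nu=0$ the inner integral is a quadratic polynomial in $t_1$, whose coefficients are positive at $z=0$. So the limiting density is positive for small $z\neq0$. We do not know whether \eqref{critical} has a determinantal form.
\end{rem}

\subsection{The limits in the bulk, at the edge and at the origin}
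The next theorem covers all other points of $\overline\Omega$, for all $\mu>0$.
\begin{thm}\label{ThmLocal}
Fix $\mu>0$ and $\zeta$ with $\varrho(\zeta)\geq0$, excluding the case $\mu=1$, $\zeta=0$. Put $\gamma=\gamma(\zeta)$. If $\varrho(\zeta)=0$, then $\partial\Omega$ is smooth at $\zeta$, and $\mathbf n\in\C$ denotes the outer unit normal. Otherwise $\mathbf n=1$. Then
$$
\lim_{N\to\infty}\Big(\frac2{\gamma N}\Big)^k\rho_{N,k}\Big(\zeta+\mathbf nz_1\sqrt{\tfrac2{\gamma N}},\ldots,\zeta+\mathbf nz_k\sqrt{\tfrac2{\gamma N}}\Big)=\det\big[\mathbb K(z_i,z_j)\big]_{i,j=1}^k
$$
with the following kernels.\\
(a) If $\varrho(\zeta)>0$ and $\zeta\neq0$, then $\mathbb K(z,z')=\frac1\pi e^{z\bar z'-|z|^2/2-|z'|^2/2}$.\\
(b) If $\varrho(\zeta)=0$, then $\mathbb K(z,z')=\frac1{2\pi}e^{z\bar z'-|z|^2/2-|z'|^2/2}\erfc\big(\frac{z+\bar z'}{\sqrt2}\big)$.\\
(c) If $\zeta=0$ and $\mu<1$, then $\mathbb K(z,z')=\frac2\pi|zz'|\sqrt{K_\nu(|z|^2)K_\nu(|z'|^2)}\;I_\nu(z\bar z')$.\\
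The convergence is uniform on compact subsets of $\C^k$ in (a) and (b), and of $(\C\setminus\{0\})^k$ in (c).
\end{thm}
Up to a change of variables, these are the three limits of the two-matrix model at strong non-Hermiticity, see \cite{BN}. The kernel in (c) also describes the product of two independent matrices \cite{AB}. Theorem \ref{ThmLocal} (a) confirms the prediction of \cite{Stephanov}.
\begin{cor}\label{CorDensity}
For every $\mu>0$ the mean density $\rho_{N,1}/(2N)$ converges in $L^1(\C)$ to
$$
\frac1{4\pi}\left(\frac{\mu^2+x^2}{(\mu^2-x^2)^2}-1\right)\mathbf 1_\Omega(x+ip).
$$
\end{cor}

\section{Proof of Theorem \ref{ThmJPDF}}\label{SecJPDF}
We split off the eigenvalues one at a time. The following Proposition also serves for Theorem \ref{ThmExact}.
\begin{prop}\label{PropSplit}
Let $B\neq0$ and $1\leq k\leq N$. For independent Haar matrices $U\in U(N)$ and $V\in U(M)$ put $d_j=(V^*BU)_{jj}$, and let $B'$ be the lower right $(M-k)\times(N-k)$ block of $V^*BU$. Given $B'$, let $Y'$ be the fully dependent product with shift $B'$. Then the $k$-point correlation function of the eigenvalues of $Y$ is
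\begin{equation}\label{split}
R_k(y_1,\ldots,y_k)=\frac{|\Delta(y)|^2e^{-\sum_j\re y_j}}{\pi^k\prod_{j=1}^k(N-j)!(M-j)!}\;
\E\Big[e^{|B'|^2-|B|^2}\prod_{j=1}^k\kappa_\nu(y_j,|d_j|)\,|\det(Y'-y_j)|^2\Big].
\end{equation}
\end{prop}
\begin{proof}
\emph{The change of variables.} Regard $X_1$ and $X_2$ first as free variables. Choose unitary matrices $U$ and $V$ as functions of the lines in $\C^N$ and $\C^M$ spanned by their first columns, smoothly outside a closed null set. Following \cite{Osborn}, write
\begin{equation}\label{Schur}
X_1=U\begin{pmatrix}e_1&r_1\\0&X_1'\end{pmatrix}V^*,\qquad
X_2=V\begin{pmatrix}e_2&r_2\\0&X_2'\end{pmatrix}U^*,
\end{equation}
with scalars $e_1,e_2$. Then $y=e_1e_2$ is an eigenvalue of $Y$, and the others are those of $Y'=X_1'X_2'$. Almost every pair $(X_1,X_2)$ has exactly one such representation for each eigenvalue. Indeed, the first line must be the eigenline, and the second must be its image under $X_2$.

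Let $\theta_U$ and $\theta_V$ be the first columns of $U^*dU$ and $V^*dV$, with the top entry removed. The lower left blocks of $V^*dX_2U$ and $U^*dX_1V$ are $e_2\theta_V-X_2'\theta_U$ and $e_1\theta_U-X_1'\theta_V$. The other blocks are the differentials of $e_i,r_i,X_i'$, modulo $\theta_U$ and $\theta_V$. The Jacobian is therefore
$$
\left|\det\begin{pmatrix}e_2I_{M-1}&-X_2'\\-X_1'&e_1I_{N-1}\end{pmatrix}\right|^2=|e_2|^{2\nu}|\det(Y'-y)|^2 .
$$
The two projective spaces have volumes $\pi^{N-1}/(N-1)!$ and $\pi^{M-1}/(M-1)!$. By averaging over the choice of $U$ and $V$ we may take them Haar distributed.

\emph{Fixing $B$.} Now substitute $X_1=(A-B)^*$ and $X_2=A+B$. The zeros in \eqref{Schur} say exactly that
$$
V^*BU=\begin{pmatrix}d&\beta_2\\ \beta_1&B'\end{pmatrix},\qquad
V^*AU=\begin{pmatrix}\alpha&\beta_2\\-\beta_1&A'\end{pmatrix}.
$$
For fixed $U,V$ we may thus use $B,\alpha,A'$ as coordinates in place of the $e_i,r_i,X_i'$. This linear substitution has the Jacobian $4^{MN}$, and so does $(A,B)\mapsto(X_1,X_2)$. We have
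$$
e_2=\alpha+d,\qquad y=(\bar\alpha-\bar d)(\alpha+d),\qquad |A|^2=\re y+|A'|^2+|B|^2-|B'|^2 .
$$
Let $\phi(y;Y')$ be a bounded continuous function of $y$ and of the spectrum of $Y'$. Integrate against $\pi^{-MN}e^{-|A|^2}$ times an arbitrary test function of $B$. For almost every $B$ we obtain
\begin{equation}\label{onestep}
\begin{split}
\E\sum_{i=1}^N\phi\big(y_i;\{y_l\}_{l\neq i}\big)
={}&\frac{1}{\pi(N-1)!(M-1)!}\\
&\times\E\Big[e^{|B'|^2-|B|^2}\int_\C|\alpha+d|^{2\nu}e^{-\re y}|\det(Y'-y)|^2\phi(y;Y')\,d^2\alpha\Big].
\end{split}
\end{equation}
Both sides are continuous in $B$ by dominated convergence. So \eqref{onestep} holds for every $B$, and then for every measurable $\phi\geq0$.

We iterate \eqref{onestep} $k$ times. The exponents $|B'|^2-|B|^2$ telescope, and the determinants produce $|\Delta(y)|^2\prod_j|\det(Y'-y_j)|^2$. The successive unitary matrices multiply to Haar matrices, and later rotations leave the earlier $d_j$ unchanged.

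\emph{Passing from $\alpha$ to $y$.} Almost surely $d\neq0$, and after a common rotation of $\alpha$ and $d$ we may assume $d=r>0$. Then $y=|\alpha|^2-r^2-2ir\im\alpha$. With $h$ as in \eqref{kappa}, a point $y$ has two preimages if $h>|y|$ and none if $h<|y|$. At the preimages
$$
\Big|\frac{d^2y}{d^2\alpha}\Big|=4r|\re\alpha|=2\sqrt{h^2-|y|^2},\qquad|\alpha+r|^2=h\pm\sqrt{h^2-|y|^2}.
$$
The image of $|\alpha+d|^{2\nu}d^2\alpha$ is therefore $\kappa_\nu(y,|d|)\,d^2y$.
\end{proof}
For $k=N$ the matrices $B'$ and $Y'$ are empty and $R_N=N!\,P$. This gives \eqref{JPDF}.
\qed

\section{Proof of Theorem \ref{ThmExact}}\label{SecExact}
We need a duality formula that is well known in this context \cite{Stephanov,HJV,AFV}. We include its short proof to fix the constants.
\begin{lem}\label{LemDual}
Let $\beta_1,\ldots,\beta_N$ be the singular values of $B$. Let $m=\diag(m_1,\ldots,m_n)$ be complex and $\eps=\diag(\eps_1,\ldots,\eps_n)$ with $\eps_f=\pm1$. Put $Y_1=Y$ and $Y_{-1}=Y^*$. Then
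$$
\E\prod_{f=1}^nm_f^\nu\det(Y_{\eps_f}+m_f^2)
=\int_{\C^{n\times n}}\frac{dQ}{\pi^{n^2}}\,e^{-|Q|^2}\det(Q+m)^\nu\prod_{j=1}^N\det\big((Q+m)\eps(Q^*+m)\eps-\beta_j^2\big).
$$
\end{lem}
\begin{proof}
By unitary invariance we may take $B$ diagonal. The $f$th factor on the left is the Berezin integral of
$$
\exp\big[m_f(\bar\psi_f\psi_f+\bar\chi_f\chi_f)-\bar\psi_f(A+\eps_fB)\chi_f+\bar\chi_f(A-\eps_fB)^*\psi_f\big]
$$
over Grassmann vectors $\psi_f$ and $\chi_f$ of lengths $M$ and $N$. The average of the terms containing $A$ is $\exp\sum_{f,g}(\bar\psi_f\psi_g)(\bar\chi_g\chi_f)$. This is also the Gaussian average over $Q$ of $\exp\sum_{f,g}(Q_{fg}\bar\psi_f\psi_g+\bar Q_{fg}\bar\chi_g\chi_f)$. The Berezin integral now factorises over the components of the vectors. Each of the last $\nu$ components of $\psi$ gives $\det(Q+m)$, and the $j$th components of $\psi$ and $\chi$ give
\begin{equation}\label{block}
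\det\begin{pmatrix}Q+m&\pm\beta_j\eps\\\pm\beta_j\eps&Q^*+m\end{pmatrix}=\det\big((Q+m)\eps(Q^*+m)\eps-\beta_j^2\big),
\end{equation}
where the common sign is immaterial.
\end{proof}
In Stephanov's model $V^*BU/(\mu\sqrt N)$ consists of the first $N$ columns of a Haar matrix $O\in U(M)$. Let $T$ be the block of $O$ with rows $1,\ldots,k$ and columns $1,\ldots,k,N+1,\ldots,M$. Its density is that of a truncated unitary matrix \cite{Forrester},
$$
\pi^{-k(k+\nu)}\prod_{j=1}^k\frac{(M-j)!}{(N-k-j)!}\;\det(1-TT^*)^{N-2k}.
$$
Let $R$ be the remaining part of the first $k$ rows. Then $RR^*=1-TT^*$ and $B'^*B'=N\mu^2(1-R^*R)$. The squared singular values of $B'$ are therefore $N\mu^2t_1,\ldots,N\mu^2t_k$, together with $N\mu^2$ repeated $N-2k$ times. In particular
$$
|B'|^2-|B|^2=N\mu^2(|T|^2-2k),\qquad d_j=\mu\sqrt N\,T_{jj}.
$$
Put $y_j=-N\zeta_j^2$, and apply Lemma \ref{LemDual} to $Y'$ with $n=2k$, masses $\sqrt N m$ and $Q=\sqrt Nq$.

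The resulting integrand is a polynomial times a Gaussian. By Cauchy's theorem we may translate the real parts of the diagonal entries of $q$ by complex constants. Such a translation replaces $(q,q^*)$ by $(q+n,q^*+n)$ with a complex diagonal matrix $n$, and we call it the \textit{shift by $n$}. The shift by $-m$ gives
\begin{align*}
\E\Big[\prod_j|\det(Y'-y_j)|^2\,\Big|\,T\Big]={}&\frac{N^{k\nu+2k(N-k)}}{\prod_j|y_j|^\nu}\Big(\frac N\pi\Big)^{4k^2}\int dq\;e^{-N\Tr(q-m)(q^*-m)}\\
&\times(\det q)^\nu\,\Pi(q;\mu^2)^{N-2k}\prod_{l=1}^k\Pi(q;\mu^2t_l).
\end{align*}
Insert this into \eqref{split}. Since $\rho_{N,k}=R_k\prod_j4N^2|\zeta_j|^2$ and
$$
4N^2|\zeta_j|^2\,|y_j|^{-\nu}\kappa_\nu(y_j,|d_j|)=2N\omega_\nu(\zeta_j,\mu|T_{jj}|),
$$
we obtain \eqref{exact}. Stirling's formula gives $c_N\to1$.
\qed

\section{Bounds for the integrands}\label{SecBounds}
A single pair of inequalities justifies Laplace's method in all four regimes. Write $\zeta_j=x_j+ip_j$ and $\tau_j=x_j^2/\mu^2$, and attach the index $j$ to the functions \eqref{functions} evaluated at $\zeta_j$. Set
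$$
f(t)=-\log(1-t)-\mu^2t,\qquad F(\zeta)=2\mu^2-2+p^2-2x^2+\log w,
$$
$$
\cW^\circ=e^{N\sum_jf(\tau_j)}\,\cW,\qquad\cV^\circ=e^{-N\sum_jf(\tau_j)}\,\cV .
$$
Then $\cW^\circ\cV^\circ=\cW\cV$, and the first exponential factor of $\cV^\circ$ is $e^{-N\sum_jF(\zeta_j)}$. We write $q=q_d+q_o$ for the decomposition into diagonal and off-diagonal $k\times k$ blocks. We also put $\hat a=\diag(a_1,\ldots,a_k,a_1,\ldots,a_k)$, and define $\hat\lambda$, $\hat w$, $\hat x$ in the same way.
\begin{lem}\label{LemBound}
Let $\mu$ stay in a compact subset of $(0,\infty)$, and let the $\zeta_j$ be bounded, with $\tau_j$ bounded away from $1$. There are constants $c,C>0$ with the following properties.\\
(a) With $\theta_j=(TT^*)_{jj}-\tau_j$, which is non-negative on the support of $\cW$,
$$
\cW^\circ(T)\leq C\exp\Big[-(N-2k)\sum_j\big(\lambda_j\theta_j+\tfrac12\theta_j^2\big)\Big]\prod_j\omega_\nu(\zeta_j,\mu|T_{jj}|).
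$$
(b) After the shift by $i\eta$, where $\eta=\frac12\im m$,
$$
|\cV^\circ(q)|\leq C(1+|q|)^Ce^{-c(N-2k)\min(\ell,\ell^2)},\qquad
\ell^2=|q_d-\hat a|^2+\big|(q+i\eta)^*(q+i\eta)-\hat\lambda\big|^2 .
$$
\end{lem}
\begin{proof}
(a) On the support of $\cW$ we have $|T_{jj}|^2>\tau_j$. Since $f''\geq1$ and $f'(\tau_j)=\lambda_j$, convexity gives
$$
\Tr f(TT^*)\geq\sum_jf\big((TT^*)_{jj}\big)\geq\sum_j\big(f(\tau_j)+\lambda_j\theta_j+\tfrac12\theta_j^2\big).
$$
(b) By \eqref{block} the shifted function $\Pi(q;\mu^2)$ equals $\det K$, where
$$
K=\begin{pmatrix}q+i\eta&\mu\eps\\\mu\eps&q^*+i\eta\end{pmatrix}.\qquad\text{Put}\quad
\Lambda=\begin{pmatrix}1&-\hat x\eps/\mu\\-\hat x\eps/\mu&1\end{pmatrix},\quad J=\Lambda^{1/2}K^*K\Lambda^{1/2}.
$$
The matrix $\Lambda$ is positive definite, with $\det\Lambda=\prod_jw_j^{-2}$. The upper right block of $K^*K$ is $2\mu\eps q_d^*$, and hence
$$
\Tr J=2|q|^2+2|\eta|^2+4k\mu^2-4\re\Tr\hat xq .
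$$
The real part of the shifted trace $\Tr(q-m)(q^*-m)$ is $|q-\hat x|^2-|\eta|^2$. With $\delta=\Tr(J-1-\log J)$ we thus have the identity
\begin{equation}\label{deficit}
-|q-\hat x|^2+|\eta|^2+\log|\det K|=\sum_jF(\zeta_j)-\tfrac12\delta .
\end{equation}
Now $\delta\geq c\min(|J-1|,|J-1|^2)$, and $|J-1|\geq c|K^*K-\Lambda^{-1}|$. The upper blocks of $K^*K-\Lambda^{-1}$ are $(q+i\eta)^*(q+i\eta)-\hat\lambda$ and $2\mu\eps(q_d^*-\hat a)$. Hence $|J-1|\geq c\ell$. Multiply \eqref{deficit} by $N-2k$ and exponentiate. The remaining Gaussian factor is bounded, and (b) follows.
\end{proof}
Since $\ell\geq c|q|^2-C$, the region $\ell>1$ gives an exponentially small contribution to \eqref{exact}. This remains true after multiplication by $e^{C\sqrt N(1+|q|)}$. We discard this region from now on.

In Theorem \ref{ThmLocal} we have $\zeta_j=\zeta+\xi_j/\sqrt N$ with bounded $\xi_j$, and we put $\xi=\diag(\xi_1,\ldots,\xi_k)$. There we use the shift by $ib\eps$, and we apply Lemma \ref{LemBound} (b) with all points equal to $\zeta$. Let $E_+$ and $E_-$ be the Hermitian parts of the two blocks of $\sqrt N(q_d-a)$. By \eqref{ids},
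$$
N\big(F(\zeta_j)-F(\zeta)\big)=4\sqrt N\re\big((a-x-ib)\xi_j\big)+\gamma(\re\xi_j)^2-\re\xi_j^2+o(1).
$$
Moving the points from $\zeta$ to $\zeta_j$ therefore multiplies $\cV^\circ$ by
\begin{equation}\label{source}
\exp\Big[2\Tr(\xi E_++\bar\xi E_-)-\re\Tr\xi^2-\gamma\sum_j(\re\xi_j)^2+o(1)\Big].
\end{equation}
This factor is at most $Ce^{C\sqrt N\ell}$, so it preserves the domination.

We will use four standard formulae. For complex $k\times k$ matrices $\Phi=W^{1/2}u$, and for Hermitian matrices $H=v\diag(h)v^*$, we have \cite{Forrester}
\begin{equation}\label{Jacobians}
d\Phi=\frac{\pi^{k^2}}{(2\pi)^{k(k-1)/2}g_k}\,dW\,du,\qquad dH=\frac{(2\pi)^{k(k-1)/2}}{k!\,g_k}\Delta(h)^2\,dh\,dv .
\end{equation}
For complex diagonal matrices $X$, $X'$ with entries $x_i$, $x_j'$, the Harish-Chandra-Itzykson-Zuber formula \cite{HC,IZ} and the Berezin-Karpelevich formula in the form of \cite{SW} read
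\begin{align}
\int e^{\Tr XuX'u^*}du&=g_k\frac{\det[e^{x_ix_j'}]}{\Delta(x)\Delta(x')},\label{HCIZ}\\
\int\!\!\int(\det uv)^\nu e^{\Tr(uX'vX+Xv^*X'u^*)}du\,dv&=g_k^2\frac{\det[I_\nu(2x_ix_j')]}{\Delta(x^2)\Delta(x'^2)}.\label{BK}
\end{align}

\section{Proof of Theorem \ref{ThmLocal} (a) and (b)}\label{SecBulk}
Here $\zeta\neq0$, so that $a+ib\neq0$ and $\lambda>0$. We introduce rescaled variables, in which Lemma \ref{LemBound} supplies an integrable majorant, and we compute the pointwise limit. All statements are uniform for bounded $\xi$.

\subsection{The integral over $T$}
The integrand is unchanged when a row of $T$ is multiplied by a phase. We may therefore take $T_{jj}=(\tau_j+h_j/N)^{1/2}$ with $h_j>0$, and replace $d^2T_{jj}$ by $\pi\,dh_j/N$. Write the off-diagonal part of the left square block as $\Xi/\sqrt N$, and the last $\nu$ columns as $\Xi'/\sqrt N$. Then
$$
N\theta_j=h_j+\sum_l|\Xi_{jl}|^2+\sum_l|\Xi'_{jl}|^2,\qquad\omega_\nu(\zeta_j,\mu T_{jj})\leq C\sqrt{N/h_j},
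$$
so Lemma \ref{LemBound} (a) gives the majorant. Pointwise we have $t_l\to x^2/\mu^2$, $\omega_\nu\sim(|\zeta|/\mu)\sqrt{N/h_j}$ and
$$
N\Big(\Tr f(TT^*)-\sum_jf(\tau_j)\Big)\to\lambda\Big(\sum_jh_j+|\Xi|^2+|\Xi'|^2\Big)+\frac{w^2x^2}{2\mu^2}|\Xi+\Xi^*|^2 .
$$
On each pair $(\Xi_{ij},\bar\Xi_{ji})$ with $i<j$ this form has the eigenvalues $\lambda$ and $\lambda+2w^2x^2/\mu^2=\mu^2\gamma$. Including $\det(1-TT^*)^{-2k}\to w^{2k^2}$, the integral of $\cW^\circ$ contributes
\begin{equation}\label{FT}
w^{2k^2}\Big(\frac{\pi|\zeta|}\mu\Big)^k\Big(\frac\pi N\Big)^{k^2-k/2+k\nu}\lambda^{-k^2/2-k\nu}(\mu^2\gamma)^{-k(k-1)/2}.
\end{equation}

\subsection{Coordinates for $q$}
After the shift by $ib\eps$, the matrices $q$ and $\eps q^*\eps$ become $\bS+\bP$ and $\bS-\bP$, where
$$
\bS=\begin{pmatrix}S_+&\Phi\\-\Phi^*&S_-\end{pmatrix},\qquad
\bP=\begin{pmatrix}iP_+&\Psi\\\Psi^*&iP_-\end{pmatrix},\qquad S_\pm=a\pm ib+\frac{E_\pm}{\sqrt N}.
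$$
The matrices $P_\pm$ are Hermitian, and $\Phi,\Psi$ are complex. Write
$$
\Phi=W^{1/2}u,\qquad W=\varrho+H/\sqrt N,\qquad u\in U(k).
$$
As $N\to\infty$, the range $\mathcal H$ of $H$ becomes the set of all Hermitian matrices in case (a). In case (b) it is the positive cone.

Up to $O(|q_d-a|)$, the second matrix in the definition of $\ell$ has the upper right block $2(a-ib)\Psi$, and its block diagonal part is $q_o^*q_o-\varrho$. Hence
$$
N\ell^2\geq c\big(|E_+|^2+|E_-|^2+|H|^2+N|\bP|^2\big),
$$
which gives the majorant.

Conjugation by $\diag(1,u)$ replaces $\Phi$ by $W^{1/2}$. It only rotates the other variables, and it turns $\bar\xi$ in \eqref{source} into $\tilde\xi=u\bar\xi u^*$. We then put
$$
E_\pm=E_0\pm E_3,\qquad P_\pm=P_0\pm P_3,\qquad\Psi=\Psi_1-i\Psi_2,
$$
with Hermitian matrices on the right-hand sides. The linear substitutions give $dq=16^{k^2}N^{-k^2}dE_0\,dE_3\,dP_0\,dP_3\,d\Psi_1\,d\Psi_2\,d\Phi$. With all points equal to $\zeta$, the trace in $\cV^\circ$ is
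$$
\Tr(S_+-\zeta)^2+\Tr(S_--\bar\zeta)^2+2\Tr W+|\bP|^2 .
$$
Moreover, with $G_\pm=(\bS\pm\mu)^{-1}$,
$$
\Pi(q;\mu^2)=\det\begin{pmatrix}\bS+\mu&\bP\\\bP&\bS-\mu\end{pmatrix}=\det(\bS+\mu)\det(\bS-\mu)\det(1-G_+\bP G_-\bP).
$$
In the limit $\bP\to0$ and $\bS\to a+ib\sigma_3+i\sqrt\varrho\,\sigma_2$, where $\sigma_i$ are the Pauli matrices. Thus $\det q\to\lambda^k$, $\Pi(q;\mu^2)\to w^k$, and by \eqref{ids}
$$
\Pi(q;\mu^2t_l)\to\big((\lambda+x^2)^2-4a^2x^2\big)^k=(\lambda\mu^2\gamma/w^2)^k .
$$
The factors whose exponents do not depend on $N$ therefore contribute
\begin{equation}\label{Fslow}
\lambda^{k\nu}\,w^{-2k^2}\,(\lambda\mu^2\gamma/w^2)^{k^2}.
\end{equation}

\subsection{The integral over $\bP$}
We have $G_\pm\to(a\pm\mu-ib\sigma_3-i\sqrt\varrho\,\sigma_2)/w_\pm$ and $\bP=iP_0+\Psi_1\sigma_1+\Psi_2\sigma_2+iP_3\sigma_3$. Multiplying out the Pauli matrices, the limit of the form $|\bP|^2+\Tr G_+\bP G_-\bP$ is
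$$
\frac4w\Tr\Big[\lambda(\Psi_1^2+\Psi_2^2)+\mu^2P_3^2+wP_0^2-\big(\sqrt\varrho\,\Psi_2+ibP_3-aP_0\big)^2\Big].
$$
Its real part is positive definite, because $1-\varrho/\lambda-a^2/w=b^2/\lambda+a^2\mu^2/(\lambda w)>0$. Its $4\times4$ coefficient matrix has the determinant
$$
\Big(\frac4w\Big)^4\lambda^2\mu^2w\Big(1-\frac\varrho\lambda+\frac{b^2}{\mu^2}-\frac{a^2}w\Big)=\frac{64\lambda|\zeta|^2}{w^2}.
$$
The determinant stays positive when the term $ibP_3$ is scaled to zero, so the Gaussian integral involves its positive square root. Together with a factor $8^{k^2}$ from $dq$ we obtain
\begin{equation}\label{FP}
\Big(\frac\pi N\Big)^{2k^2}\Big(\frac w{\sqrt\lambda\,|\zeta|}\Big)^{k^2}.
\end{equation}

\subsection{The integral over $\bS$}
We have
$$
\det(\bS\pm\mu)=\det(S_+\pm\mu)\det(S_-\pm\mu)\det\big(1+(S_+\pm\mu)^{-1}W^{1/2}(S_-\pm\mu)^{-1}W^{1/2}\big)
$$
in case (b). In case (a), $\log\det(\bS\pm\mu)$ is a trace of a power series in $E_\pm$ and $H$. In both cases, the expansion of the logarithm through order $1/N$ contains only traces of one or two of the matrices $E_0,E_3,H$. The coefficients do not depend on $k$, so we can read them off from $k=1$.

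For $k=1$ put $S_\pm=S_0\pm S_3$ and $W'=W-S_3^2$. The exponent, divided by $N$, is
$$
-2(S_0-x)^2-4S_3^2+4ipS_3+2p^2-2W'+\sum_\pm\log\big((S_0\pm\mu)^2+W'\big).
$$
By \eqref{ids} it is stationary at $S_0=a$, $S_3=ib$, $W'=\varrho+b^2$, with value $F(\zeta)$. Expanding to second order and including \eqref{source}, we find the limiting exponent
\begin{equation}\label{Sexp}
\begin{split}
&-4\Tr E_3^2-\frac12\sum_\pm w_\pm^{-2}\Tr\big(2(a\pm\mu)E_0+H-2ibE_3\big)^2\\
&+4\Tr(\xi_RE_0+i\xi_IE_3)-\re\Tr\xi^2-\gamma\sum_j(\re\xi_j)^2,
\end{split}
\end{equation}
where $\xi_R=(\xi+\tilde\xi)/2$ and $\xi_I=(\xi-\tilde\xi)/(2i)$.

We integrate over $E_0$ and $E_3$ by computing the Fourier transform in $H$. Shift $H$ to $H'=H-2ibE_3$. In the first line of \eqref{Sexp} the variables $E_3$ and $\chi_\pm=(2(a\pm\mu)E_0+H')/w_\pm$ are then independent Gaussians, with variances $1/8$ and $1$ per real coordinate. The total mass is $(\pi^{3/2}w/(4\mu))^{k^2}$. Solving for $E_0$ and $H'$ and using \eqref{ids}, we get
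$$
\operatorname{Var}E_0=\frac{\gamma+1}8,\qquad\operatorname{Cov}(E_0,H')=\frac{a(4w-\gamma-1)}4=\frac{\partial_x\varrho}4,
$$
$$
\operatorname{Var}H'=\tfrac12\big((a^2+\mu^2)(\gamma+1)-8a^2w\big).
$$
The linear terms in \eqref{Sexp} produce the factor $\exp[(\gamma+1)\Tr\xi_R^2-\Tr\xi_I^2]$. The dependence on $H$ is a normalised Gaussian with mean $H_0$ and variance $\mathsf v$, where
$$
H_0=\xi_R\,\partial_x\varrho+\xi_I\,\partial_p\varrho,\qquad\mathsf v=\operatorname{Var}H'-\tfrac12b^2 .
$$
A further application of \eqref{ids} gives
\begin{equation}\label{variance}
2\gamma\mathsf v=|\nabla\varrho|^2+(\gamma+1)\varrho .
\end{equation}
Hence $\mathsf v>0$. For $b\neq0$ this follows from $\partial_p\varrho=-b$, and for $b=0$ from $\mathsf v=\operatorname{Var}H'$. In case (b), equation \eqref{variance} therefore shows that $\nabla\varrho\neq0$, so $\partial\Omega$ is smooth at $\zeta$.

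Now put $\xi=\mathbf n\sqrt{2/\gamma}\,z$, with $z=\diag(z_1,\ldots,z_k)$ and $\tilde z=u\bar zu^*$. The terms of the exponent that do not involve $H$ add up to
$$
\gamma\Tr\xi_R^2-\gamma\sum_j(\re\xi_j)^2=\Tr z\tilde z-|z|^2 .
$$
In case (b), equation \eqref{variance} gives $H_0=-\sqrt{\mathsf v}\,(z+\tilde z)$. In case (a) the integral over $H$ equals $1$ for any $H_0$, so we may use the same expression. We rescale $H$ by $\sqrt{\mathsf v}$, and we include \eqref{Jacobians} and the remaining factor $2^{k^2}$ from $dq$. The contribution of $\bS$ is then
\begin{equation}\label{FS}
\Big(\frac\pi N\Big)^{3k^2/2}\Big(\frac w{2\mu}\Big)^{k^2}\frac{\pi^{k^2}}{(2\pi)^{k(k-1)/2}g_k}\;\mathcal I,
\end{equation}
where
$$
\mathcal I=\frac{e^{-|z|^2}}{(2\pi)^{k^2/2}}\int du\int_{\mathcal H}dH\;e^{\Tr z\tilde z-\frac12\Tr(H+z+\tilde z)^2}.
$$

\subsection{Conclusion}
We have $|\Delta(\zeta_j^2)|^2\sim(8|\zeta|^2/(\gamma N))^{k(k-1)/2}|\Delta(z)|^2$. Multiply the prefactor in \eqref{exact} by \eqref{FT}, \eqref{Fslow}, \eqref{FP} and \eqref{FS}. All powers of $\lambda$, $w$, $\mu$ and $|\zeta|$ cancel, and we are left with
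$$
\Big(\frac2{\gamma N}\Big)^k\rho_{N,k}\to\frac{|\Delta(z)|^2}{\pi^kg_k}\,\mathcal I .
$$
In $\mathcal I$ the terms $\Tr z\tilde z$ cancel as well. Diagonalise $H$ by \eqref{Jacobians}, and apply \eqref{HCIZ} to each of the terms $\Tr Hz$ and $\Tr H\tilde z$. Andr\'eief's identity then gives
$$
\frac{|\Delta(z)|^2}{\pi^kg_k}\,\mathcal I=\det\left[\frac{e^{z_i\bar z_j-|z_i|^2/2-|z_j|^2/2}}{\pi\sqrt{2\pi}}\int e^{-(h+z_i+\bar z_j)^2/2}\,dh\right]_{i,j=1}^k .
$$
The integral is over $\R$ in case (a) and over $(0,\infty)$ in case (b). These are the stated kernels.
\qed

\section{Proof of Theorem \ref{ThmLocal} (c) and Theorem \ref{ThmCritical}}\label{SecOrigin}
In both regimes $Nf(\tau_j)$ is bounded, so the bounds of Section \ref{SecBounds} apply directly to $\cW$ and $\cV$. After rescaling, the singular factors $\omega_\nu$ will not depend on $N$. By \eqref{Kint} they are integrable against any Gaussian, locally uniformly for nonzero arguments. All other factors will converge locally uniformly under a Gaussian majorant. This gives the uniformity claimed in both statements.

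\subsection{The origin for $\mu<1$}
Here $a=b=0$, $\lambda=\varrho=1-\mu^2$, $\gamma=\varrho/\mu^2$ and $\zeta_j=\xi_j/\sqrt N$. Put $T=T'/\sqrt N$. Then
$$
\cW\to e^{-\varrho|T'|^2}\prod_j\omega_\nu(\xi_j,\mu|T'_{jj}|),\qquad t_l\to0,
$$
and Lemma \ref{LemBound} (a) gives the majorant. By \eqref{Kint} the integral over $T$ contributes
\begin{equation}\label{OT}
\Big(\frac\pi{N\varrho}\Big)^{k(k+\nu)}\prod_{j=1}^k\gamma|\xi_j|^2e^{-\gamma\re\xi_j^2/2}K_\nu(\gamma|\xi_j|^2/2).
\end{equation}
Next write
$$
q_d=\frac D{\sqrt N},\qquad q_o=\Big(\varrho+\frac H{\sqrt N}\Big)^{1/2}O,\qquad O=\begin{pmatrix}0&u\\v&0\end{pmatrix},
$$
where $D=\diag(D_1,D_2)$ is complex, $H=\diag(H_1,H_2)$ is Hermitian, and $u,v\in U(k)$. We have $N\ell^2\geq c(|D|^2+|H|^2)$, and
$$
\Pi(q;\mu^2)=\det\Big(1+\frac{H+Dq_o^*-q_oD^*}{\sqrt N}-\frac{DD^*}N\Big).
$$
Expanding the logarithm to second order, we find
\begin{align*}
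\cV(q)\prod_l\Pi(q;\mu^2t_l)\to{}&\varrho^{2k^2+k\nu}\big((-1)^k\det uv\big)^\nu
\exp\Big[-\tfrac12\Tr H^2-(1+\mu^2)|D|^2-\varrho\re\Tr(DO^*)^2\Big]\\
&\times\exp\Big[\Tr\xi(D_1+D_1^*)+\Tr\bar\xi(D_2+D_2^*)-\re\Tr\xi^2\Big].
\end{align*}
By \eqref{Jacobians} the integral over $H$ gives $\pi^{2k^2}(2\pi)^kN^{-k^2}g_k^{-2}$. In the variables $D_1$ and $uD_2^*v$ the quadratic form has the matrix $\left(\begin{smallmatrix}1+\mu^2&\varrho\\\varrho&1+\mu^2\end{smallmatrix}\right)$, whose determinant is $4\mu^2$. The integral over $D$, including the term $-\re\Tr\xi^2$, therefore gives
$$
\Big(\frac\pi N\Big)^{2k^2}(4\mu^2)^{-k^2}\exp\Big[\frac\gamma2\re\Tr\xi^2-\frac\gamma4\Tr\big(u\bar\xi v\xi+\xi v^*\bar\xi u^*\big)\Big].
$$
The first term in this exponent cancels the exponentials in \eqref{OT}. The substitution $u\to-u$ removes both the minus sign of the second term and the factor $(-1)^{k\nu}$. We can then apply \eqref{BK} with $X=\gamma\xi/4$ and $X'=\bar\xi$. Since $|\Delta(\zeta_j^2)|^2=N^{-k(k-1)}|\Delta(\xi^2)|^2$, collecting the factors yields
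$$
N^{-k}\rho_{N,k}\to\prod_{j=1}^k\frac{\gamma^2|\xi_j|^2}{2\pi}K_\nu(\gamma|\xi_j|^2/2)\;\det\big[I_\nu(\gamma\xi_i\bar\xi_j/2)\big]_{i,j=1}^k .
$$
Setting $\xi=\sqrt{2/\gamma}\,z$ proves Theorem \ref{ThmLocal} (c).
\qed

\subsection{The critical point}
Now $\zeta_j=N^{-1/4}z_j$ and $\mu^2=1-s/\sqrt N$. Thus $\tau_j$ and $\lambda_j$ are $O(N^{-1/2})$, and $a_j=x_j/2+O(N^{-3/4})$. Put $T=N^{-1/4}T'/\mu$. Then
$$
\cW\to e^{-s\Tr T'T'^*-\frac12\Tr(T'T'^*)^2}\prod_j\omega_\nu(z_j,|T'_{jj}|).
$$
Lemma \ref{LemBound} (a) bounds the factor in front of the product by $Ce^{-c|T'|^4}$.

In the integral over $q$ we use the shift by $n=m/2=N^{-1/4}Z$. It differs from the shift in Lemma \ref{LemBound} (b) only by the real translation $\hat x/2$. Define
$$
X=\mu^2-1-(q+n)(\eps q^*\eps+n),
$$
so that the shifted function $\Pi(q;\mu^2)$ is $\det(1+X)$. Since $\eps q^*\eps=q_d^*-q_o^*$, we have the exact identity
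$$
-\Tr(q-n)(q^*-n)+\Tr X=-2|q_d|^2-\sum_j(2-2\mu^2+\re\zeta_j^2).
$$
Consequently the shifted integrand is
$$
\cV=e^{-2N|q_d|^2}\,e^{-N\Tr X}\det(1+X)^{N-2k}\det(q+n)^\nu .
$$
Put $q_d=D/\sqrt N$ and $q_o=N^{-1/4}\Phi$. Then $N\ell^2\geq c(|D|^2+|\Phi|^4)-C$, which gives the majorant. Pointwise $\sqrt NX\to-(s+\mathcal P)$, and hence
$$
N^{k\nu/2}\,\cV\to e^{-2|D|^2-\frac12\Tr(s+\mathcal P)^2}\det(Z+\Phi)^\nu,\qquad N^k\,\Pi(q;\mu^2t_l)\to\det(\mathcal P-t_l'),
$$
where $t_l'$ are the eigenvalues of $T'T'^*$. For $\ell\leq1$ the rescaled factors $N^{k\nu/2}\det(q+n)^\nu$ and $N^k\Pi(q;\mu^2t_l)$ are bounded by polynomials in $D,\Phi,T'$, so dominated convergence applies.

The integral over $D$ equals $(\pi/2)^{2k^2}$. The measures $dT$ and $dq$ contribute $N^{-k(k+\nu)/2}$ and $N^{-3k^2}$, and $|\Delta(\zeta^2)|^2=N^{-k(k-1)/2}|\Delta(z^2)|^2$. The total power of $N$ in \eqref{exact} is therefore
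$$
5k^2+k\nu-\frac{k(k+\nu)}2-3k^2-\frac{k(k-1)}2-\frac{k\nu}2-k^2=\frac k2 .
$$
The remaining constant is $\pi^{-2k-5k^2-k\nu}(\pi/2)^{2k^2}$. This proves \eqref{critical}.
\qed

\begin{appendix}
\section{Proof of Corollary \ref{CorDensity}}\label{AppMass}
By Theorem \ref{ThmLocal} (a) with $k=1$, the probability densities $\rho_{N,1}/(2N)$ converge pointwise on $\Omega\setminus\{0\}$ to $\gamma/(4\pi)$. If $\int_\Omega\gamma=4\pi$, then convergence in $L^1(\C)$ follows as in Scheff\'e's lemma. It remains to compute this integral.

The map $\zeta\mapsto c=a+ib$ is an orientation preserving diffeomorphism of the strip $|x|<\mu$ onto $\C$. By \eqref{ids} we have $|c\pm\mu|^2=w_\pm-\varrho$ and $w_+^{-1}+w_-^{-1}=2$. So $\Omega$ is mapped onto the bounded region
$$
|c+\mu|^{-2}+|c-\mu|^{-2}>2,
$$
which contains the points $\pm\mu$. The function $G=c-\zeta=a-x-ib$ satisfies $\partial_{\bar\zeta}G=\gamma/4$. On $\partial\Omega$ we have
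$$
G=\frac12\sum_\pm\frac{a\pm\mu-ib}{w_\pm}=R(c),\qquad R(c)=\frac c{c^2-\mu^2},
$$
and hence $\zeta=c-R(c)$ there. Green's formula and the residue theorem give
$$
\frac1{4\pi}\int_\Omega\gamma\,d^2\zeta=\frac1{2\pi i}\oint_{\partial\Omega}G\,d\zeta=\frac1{2\pi i}\oint R(c)\big(1-R'(c)\big)\,dc=1 .
$$
\qed
\end{appendix}

\end{document}
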